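\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Scaling Law and Bounds for the Ratios of\\
$B$ and $D$ Meson Decay Constants\\ in a Relativistic Quark Model}\\
\vspace{1.0cm}
{\bf Abstract}
\end{center}

We study the ratios of heavy meson decay constants using the exact ground
state of the relativistic two-body hamiltonian, for a class of potentials
that contains the six treated variationally by Hwang and Kim. We prove that
the ratios are finite even when the wave function diverges at the origin,
and we derive the heavy quark scaling law of the model to all orders in the
coupling. The product $f_P\sqrt{M_P}$ grows as an explicit power of $m_Q$ for
the Coulomb and linear potential, grows as $(\ln m_Q)^{8/27}$ for the
Richardson potential, and has a finite limit for the power law and
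logarithmic potentials. Grinstein's double ratio tends to 1 in every case.
At finite masses $f_B/f_D$ always exceeds its nonrelativistic scaling value.
For a power law $r^\nu$ with $-1<\nu\le1/9$ it does so by a factor of at most
$(m_b/m_c)^{3/(10+8\nu)}$. With their usual quark masses, three of the six
potentials therefore cannot reproduce the present lattice results.

\vspace{0.5cm}
\noindent
PACS number(s): 12.39.Ki, 12.39.Pn, 12.39.Hg, 13.20.Fc, 13.20.He
\pagebreak

The decay constant $f_B$ sets the scale of leptonic $B$ decay and of
$B-\bar B$ mixing, but it is much harder to measure than $f_D$ or $f_{D_s}$.
One therefore wants to know how the decay constant $f_P$ of a pseudoscalar
meson of mass $M_P$ depends on the mass $m_Q$ of its heavy quark.

Nonrelativistically $f_P\sqrt{M_P}$ is almost independent of $m_Q$. In QCD it
grows asymptotically as $(\ln m_Q)^{6/(33-2n_f)}$ \cite{hybrid}. Grinstein
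\cite{grin} and Oakes \cite{oakes} argued that the corrections nearly cancel
in the double ratio $(f_{B_s}/f_{B_d})/(f_{D_s}/f_{D_d})$. They do not cancel
in the enhancement factor
\begin{equation}
\rho=\frac{f_B\sqrt{M_B}}{f_D\sqrt{M_D}} ,
\label{rho}
\end{equation}
which is about 1.5 according to lattice QCD \cite{flag}. Hwang and Kim
\cite{hk} attributed the enhancement to the relativistic motion of the light
quark. With one-parameter trial functions they found $\rho\simeq1.33$ and a
double ratio of 1.008, with similar results for six potentials.

A trial function, however, does not control the wave function at a single
point. For a Coulomb potential the exact wave function diverges at the origin
as a known power of $r$ \cite{dd}, and Jakubowski, Kaleta and Szczypkowski
\cite{jks} proved two-sided bounds of this form for the one-body problem. For
a running coupling the divergence is logarithmic \cite{durand}. Amundson
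\cite{amund} proposed to divide it out of the static wave function, related it
to the logarithm of QCD, and computed the $1/m_Q$ term numerically. Other
authors concluded that the singularity must be smoothed before the model can
give decay constants \cite{vd,orsay}. These works do not determine how the
coefficient of the singularity depends on $m_Q$, and it is this coefficient
that enters (\ref{rho}).

In this Letter we treat the exact ground state. Our first main result is the
scaling law
\begin{equation}
f_P\sqrt{M_P}\ \propto\ \Phi(m_q)\,
\exp\Bigl[\int^{m_Q}\gamma(\alpha(k))\,\frac{dk}{k}\Bigr]\,\bigl(1+o(1)\bigr),
\qquad m_Q\to\infty .
\label{law}
\end{equation}
Here $m_q$ is the light quark mass, $\alpha(k)$ is the running coupling of the
potential, defined in (\ref{force}), and
\begin{equation}
\gamma(\alpha)=\sigma(\alpha)-\sigma(\alpha/2),\qquad
g(\sigma(\alpha))=\alpha,\qquad g(s)=(1-s)\tan\frac{\pi s}{2},
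\label{gamma}
\end{equation}
with $0\le\sigma<1$. The function $g$ is the one that gives the Coulomb
singularity in \cite{dd,jks}. It rises from $g(0)=0$ to $g(1)=2/\pi$, and
$g'>0$ on $[0,1)$. Our second main result is the bound
\begin{equation}
1<\rho\le(m_b/m_c)^{3/(10+8\nu)}
\label{bound}
\end{equation}
at finite masses, for the power law ($r^\nu$) and logarithmic ($\nu=0$)
potentials. Both are theorems about the model and not determinations of the
decay constants in QCD. We derive them in four steps, (I)--(IV).

With the rest masses subtracted, the hamiltonian is
\begin{equation}
H=T(p)+V(r),\qquad T=\tau_{m_Q}+\tau_{m_q},\qquad
\tau_m(p)=\sqrt{p^2+m^2}-m .
\label{ham}
\end{equation}
We include the static case $m_Q=\infty$, in which $\tau_{m_Q}=0$. We consider
the potentials whose force can be written as
\begin{equation}
V'(r)=K+\int_0^\infty k\,\alpha(k)\,e^{-kr}\,dk ,
\label{force}
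\end{equation}
where $K\ge0$, and $\alpha(k)\ge0$ is continuous and nonincreasing, with
$\int_0^1k\alpha\,dk<\infty$ and $\alpha_\infty\equiv\alpha(\infty)<2/\pi$.
We choose the unit of mass so that $\alpha(1)<2/\pi$. Then
$V\ge-\alpha(1)/r-{\rm const}$. By the inequality $p\ge2/(\pi r)$
\cite{herbst}, the quadratic form (\ref{ham}) is closed and bounded below, and
states of finite energy have finite expectation values of $p$ and $1/r$.
We assume that the lowest level $E$ is an isolated eigenvalue for all masses.
It is then nondegenerate, with a positive normalized wave function $\psi$,
because $e^{-tH}$ has a positive kernel. The meson mass is $M_P=m_Q+m_q+E$.

The six potentials of Ref.~\cite{hk}, whose labels and parameters we keep,
all belong to this class.

\vspace{0.3cm}
\noindent
(A), (B) Coulomb and linear potentials of Eichten {\it et al.} and of Hagiwara
{\it et al.} Here $V=-\alpha_c/r+Kr$ and $\alpha(k)=\alpha_c$, with
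$\alpha_c=0.52$ and $0.47$.

\vspace{0.3cm}
\noindent
(C), (D), (E) Power law potentials of Martin and of Rosner {\it et al.}, and
logarithmic potential of Quigg and Rosner. Here $V'=c\,r^{\nu-1}$ and
$\alpha(k)=c\,k^{-1-\nu}/\Gamma(1-\nu)$, with $c>0$ and $\nu=0.1$, $-0.12$
and $0$.

\vspace{0.3cm}
\noindent
(F) Richardson potential with $n_f=3$:
\begin{equation}
V=\frac{8\pi}{27}\Bigl[\Lambda^2r-\frac1r
\Bigl(1-\int_1^\infty\! j(q)\,e^{-q\Lambda r}dq\Bigr)\Bigr],\qquad
j(q)=\frac{4/q}{\ln^2(q^2-1)+\pi^2}.
\end{equation}
The substitution $y=\ln(q^2-1)$, followed by symmetrization in $y$, gives
$\int_1^\infty j\,dq=1$. Since $(1-e^{-q\Lambda r})/r=\int_0^{q\Lambda}e^{-kr}dk$,
we obtain $K=8\pi\Lambda^2/27$ and
\begin{equation}
\alpha(k)=\frac{8\pi}{27}\int_{\max(1,k/\Lambda)}^\infty j(q)\,dq
=\frac{8\pi}{27\ln(k/\Lambda)}+O(\ln^{-3}k)\qquad(k\to\infty).
\label{rich}
\end{equation}

The lowest level is isolated in all six cases. Five of the potentials confine.
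Potential (D) approaches its limit from below as $r^{-0.12}$, and it binds
because a state of large radius $L$ has kinetic energy $O(1/L)$.

We use Gaussians to probe the exact wave function. Let ${\cal C}$ be the $L^2$
closure of the set of sums of Gaussians $e^{-br^2}$ with positive
coefficients. Its members are nonnegative and nonincreasing in $r$, and the
Fourier transform $\phi\to\hat\phi$ preserves it. For nonzero
$\phi\in{\cal C}$ we define the smeared value at the origin,
\begin{equation}
F(\mu)=\Bigl(\frac{\mu^2}{\pi}\Bigr)^{3/2}\!\int\phi\,e^{-\mu^2r^2}d^3r
=\frac1{(2\pi)^{3/2}}\int\hat\phi\,e^{-p^2/4\mu^2}d^3p .
\label{smear}
\end{equation}
We write $\av{\cdots}_\mu$ for the normalized average of a function of $r$
with the first integrand as weight, or of a function of $p$ with the second.
With $x=\ln\mu$, the local exponent of $F$ is
\begin{equation}
s(x)=\frac{d\ln F}{dx}=3-2\mu^2\av{r^2}_\mu=\frac{\av{p^2}_\mu}{2\mu^2},
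\qquad 0<s<3 .
\label{slope}
\end{equation}
We write $\phi_1\preceq\phi_2$ if $F_2/F_1$ is nondecreasing, that is, if
$s_1\le s_2$ everywhere. This relation passes to nonzero $L^2$ limits, and the
Fourier transform reverses it.

Our tool is a comparison principle for this relation. It is close in spirit to
the correlation inequalities for Gaussian mixtures \cite{mix} and for
Schr\"odinger operators \cite{miyao}, but we prove it directly.

\vspace{0.3cm}
\noindent
{\bf (I)} {\it Let $H_i=T_i+V_i$, $i=1,2$, be positive multiples of
hamiltonians of the above class, and let $K_i,\alpha_i$ represent $V_i$ as in
(\ref{force}). Suppose that $T_1-T_2$ is nondecreasing in $p$, that
$K_1\le K_2$, and that $\alpha_1\le\alpha_2$. Then the ground states lie in
${\cal C}$, and $\psi_1\preceq\psi_2$.}

\vspace{0.3cm}
To prove this, let $w_i(r)=\int e^{-cr^2}\omega_i(dc)$ with finite positive
measures $\omega_i$ on $[0,\infty)$, and let $w_2/w_1$ be nonincreasing.
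Multiplication by $w_i$ preserves ${\cal C}$. We claim that
\begin{equation}
\phi_1\preceq\phi_2\quad\Longrightarrow\quad
w_1\phi_1\preceq w_1\phi_2\preceq w_2\phi_2 .
\label{step}
\end{equation}
Put $h_i(b)=\int\phi_i\,e^{-br^2}d^3r$. The ratio of the smeared values of
$w_1\phi_2$ and $w_1\phi_1$ at $\mu^2=b$ is the mean of $(h_2/h_1)(b+c)$ over
$c$, with weight $h_1(b+c)\,\omega_1(dc)$. The function being averaged is
nondecreasing in both $b$ and $c$. By the Schwarz inequality $\ln h_1$ is
convex, so raising $b$ multiplies the weight by a nondecreasing function of
$c$. Two nondecreasing functions have nonnegative covariance, and hence the
mean is nondecreasing in $b$. This is the first relation in (\ref{step}).
The second follows from (\ref{slope}), since the nonincreasing factor
$w_2/w_1$ can only lower $\av{r^2}_\mu$.

Now replace $V_i$ by
$V_i^\Omega=V_i+\int_\Omega^\infty\alpha_i(k)e^{-kr}dk$, which equals
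$K_ir+\int_0^\Omega\alpha_i(k)(1-e^{-kr})dk$ up to a constant. This expression
is a Bernstein function of $r^2$, that is, a nonnegative function with a
completely monotone derivative. Likewise $T_i$ is a Bernstein function of
$p^2$. If $B$ is a Bernstein function and $t>0$, then $e^{-tB}$ is the Laplace
transform of a finite positive measure \cite{ssv}. Since
$V_2^\Omega-V_1^\Omega$ is nondecreasing, (\ref{step}) applies to
$w_i=e^{-tV_i^\Omega}$. In momentum space, with the indices exchanged, it
applies to $e^{-tT_i}$. Therefore the two functions
\[
\bigl(e^{-tT_i/J}\,e^{-tV_i^\Omega/J}\bigr)^Je^{-r^2},\qquad i=1,2,
\]
lie in ${\cal C}$ and are ordered. We let $J\to\infty$ by the Trotter--Kato
formula, and then $\Omega\to\infty$ by the convergence theorem for decreasing
quadratic forms \cite{rs}. Thus the functions $e^{-t(H_i-E_i)}e^{-r^2}$ are
ordered. As $t\to\infty$ they converge to positive multiples of $\psi_i$,
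which proves (I).

We apply (I) to changes of mass and of length scale. The velocity $\tau_m'(p)$
decreases with $m$. The dilated function $\lambda^{-3/2}\psi(r/\lambda)$ has
the smeared value $\lambda^{-3/2}F(\lambda\mu)$, and it is the ground state
for the parameters
\begin{equation}
m_Q/\lambda,\qquad m_q/\lambda,\qquad K/\lambda^2,\qquad\alpha(\lambda k),
\label{dil}
\end{equation}
none of which increases with $\lambda$. Hence the exponent $s(x;m_Q)$ of the
ground state satisfies, for $\lambda\ge1$,
\begin{align}
s(x;m_Q)&\le s(x;\lambda m_Q)\le s(x;\infty),\label{m1}\\
s(x+\ln\lambda;m_Q)&\le s(x;m_Q),\label{m2}\\
s(x+\ln\lambda;\lambda m_Q)&\le s(x;m_Q).\label{m3}
\end{align}

By (\ref{m2}) the exponent is monotone in $x$, so its total variation is at
most 3, however large $m_Q$ may be. The wave function is therefore close to a
pure power at most scales, and the wave equation fixes that power. Only the
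light quark is relativistic below the scale $m_Q$, while both are above it.
Accordingly we put $\ell=\ln m_Q$, set $\kappa=1$ for $x<\ell$ and $\kappa=2$
for $x\ge\ell$, and define
\begin{equation}
\Delta(x;m_Q)=s(x;m_Q)-\sigma\bigl(\alpha(e^x)/\kappa\bigr),\qquad x\ge0 .
\label{delta}
\end{equation}
To measure the variation near $x$, let $a(z)=\alpha(e^{\max(z,0)})$ and
\begin{equation}
dn=|ds|+|da|,\qquad N(x)=\int e^{-|z-x|/2}\,dn(z).
\end{equation}
The measure $n$ has total mass less than 4. From now on, constants $C$ and the
constants implied by $O(\cdot)$ may depend on $V$ and $m_q$, but not on $m_Q$
or $x$.

\vspace{0.3cm}
\noindent
{\bf (II)} {\it For $0<m_Q\le\infty$ and $x\ge0$,}
\begin{equation}
|\Delta(x;m_Q)|\le C\,\epsilon(x),\qquad
\epsilon(x)=N(x)+e^{-x}+e^{-|x-\ell|}.
\label{local}
\end{equation}
{\it In particular $\int_0^\infty|\Delta|\,dx$ is bounded uniformly in $m_Q$.}

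\vspace{0.3cm}
The scalar product of $H\psi=E\psi$ with a Gaussian gives
\begin{equation}
\av{T}_\mu+\av{V}_\mu=E .
\label{wave}
\end{equation}
The energy lies between its values for $m_Q=\infty$ and $m_Q=0$, so $E=O(1)$.
We first evaluate (\ref{wave}) at a point $x\ge0$ where $s=s(x)\le5/4$. From
(\ref{smear}), for $t>0$,
\begin{align}
\av{e^{-tp^2/4\mu^2}}_\mu&=\frac{F(\mu/\sqrt{1+t})}{F(\mu)}
=(1+t)^{-s/2}\,e^{-\eta_-},\label{e1}\\
\av{e^{-t\mu^2r^2}}_\mu&=\frac{F(\mu\sqrt{1+t})}{(1+t)^{3/2}F(\mu)}
=(1+t)^{(s-3)/2}\,e^{-\eta_+},\label{e2}
\end{align}
where $\eta_\pm$ is the integral of $|s(x\pm y)-s(x)|$ over
$0<y<\frac12\ln(1+t)$. The signs in the exponents follow from (\ref{m2}).
Since $|s(x\pm y)-s(x)|\le e^{y/2}N(x)$, we have
\begin{equation}
0\le1-e^{-\eta_\pm}\le2\bigl[(1+t)^{1/4}-1\bigr]N(x).
\label{eta}
\end{equation}
We insert (\ref{e1}) and (\ref{e2}) into
\[
p=\frac{\mu}{\sqrt\pi}\int_0^\infty\bigl(1-e^{-tp^2/4\mu^2}\bigr)\frac{dt}{t^{3/2}},
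\qquad
\frac1r=\frac{\mu}{\sqrt\pi}\int_0^\infty e^{-t\mu^2r^2}\frac{dt}{t^{1/2}} .
\]
By (\ref{eta}) the error integrals converge at $t=0$, and their integrands
fall at least as $t^{-5/4}$ and $t^{-9/8}$ at infinity. Thus
\begin{equation}
\frac{\av{p}_\mu}{\mu}=\frac{2\Gamma(\frac{1+s}2)}{\Gamma(\frac s2)}+O(N),
\qquad
\frac{\av{1/r}_\mu}{\mu}=\frac{\Gamma(1-\frac s2)}{\Gamma(\frac{3-s}2)}+O(N).
\label{moments}
\end{equation}
The ratio of the two leading terms is $g(s)$ by the reflection formula. The
second of them increases with $s$, as its integral shows, and is at least
$2/\sqrt\pi$.

For the kinetic energy we use $0\le p-\tau_m\le m$, except for the heavy quark
at $\mu<m_Q$. There we use $0\le\tau_{m_Q}\le p^2/2m_Q$ and
$\av{p^2}_\mu\le6\mu^2$. This gives
\begin{equation}
\bigl|\av{T}_\mu-\kappa\av{p}_\mu\bigr|\le m_q+3\mu\,e^{-|x-\ell|}.
\label{kin}
\end{equation}
For the potential, (\ref{force}) gives
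\[
V(r)+\frac{\alpha(\mu)}r=O(1+r)+\int_1^\infty[\alpha(\mu)-\alpha(k)]\,e^{-kr}dk ,
\]
and $\av{r}_\mu=O(1)$ by (\ref{slope}). Equation (\ref{e2}) implies
$\av{e^{-t\mu^2r^2}}_\mu\le t^{-7/8}$. Together with
\[
e^{-kr}=\frac1{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-1/(4t)}\,e^{-tk^2r^2}dt ,
\]
this yields $\av{e^{-kr}}_\mu\le\min(1,Ce^{-7y/4})$ for $k=\mu e^y$. Also
$|\alpha(k)-\alpha(\mu)|\le e^{|y|/2}N(x)$ for $k\ge1$. The integral with
$dk=\mu e^ydy$ converges at both ends, and so
\begin{equation}
\av{V}_\mu=-\alpha(\mu)\av{1/r}_\mu+O(1+\mu N).
\label{pot}
\end{equation}
Combining (\ref{wave}) with (\ref{moments})--(\ref{pot}), we find
\begin{equation}
\bigl|g(s(x))-\alpha(e^x)/\kappa\bigr|\le C\,\epsilon(x)
\qquad\mbox{whenever }s(x)\le5/4 .
\label{indicial}
\end{equation}

It remains to invert $g$. In the static case the Schwarz inequality gives
$F(\mu)\le C\mu\,\|r^{-1/2}\psi\|$, so the limit of $s(x;\infty)$ at large $x$
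is at most 1. Since $\epsilon(x)\to0$, (\ref{indicial}) shows that this limit
is $\sigma(\alpha_\infty)<1$. Choose $x_0\ge0$ with $s(x_0;\infty)<1$. By
(\ref{m1}) and (\ref{m2}), $s(x;m_Q)\le s(x_0;\infty)$ for all $x\ge x_0$ and
all $m_Q$. Both terms of (\ref{delta}) then lie in a fixed compact subinterval
of $[0,1)$, on which $g'$ has a positive minimum. So (\ref{indicial}) implies
(\ref{local}) for $x\ge x_0$. For $0\le x\le x_0$ it follows from
$|\Delta|\le3$ on enlarging $C$. Finally $\int N\,dx\le16$, which completes
the proof of (II).

We turn to the decay constants. The model takes them from the
Van Royen--Weisskopf formula $f_P^2M_P=12|\psi_P(0)|^2$ \cite{royen}.
Introduce the factor
\begin{equation}
Z(\mu)=\exp\int_1^\mu\sigma\bigl(\alpha(k)/2\bigr)\frac{dk}k ,
\end{equation}
which does not depend on the quark masses. Integrating (\ref{delta}) and using
(II), we see that for every finite $m_Q$ the limit
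\begin{equation}
{\cal A}\equiv\lim_{\mu\to\infty}\frac{F(\mu)}{Z(\mu)}
=F(1)\exp\Bigl[\int_0^\infty\!\Delta\,dx
+\int_1^{\max(1,m_Q)}\!\gamma(\alpha(k))\frac{dk}k\Bigr]
\label{amp}
\end{equation}
exists and is finite and positive. Moreover $s(x)$ tends to
$\bar\sigma\equiv\sigma(\alpha_\infty/2)$, because $s$ is monotone and
$\Delta$ is integrable. Hence $F$ is regularly varying with index
$\bar\sigma$. As $\psi$ is monotone, Karamata's Tauberian theorem and the
monotone density theorem \cite{bgt} give
$\psi(r)/F(1/r)\to\Gamma(\frac32)/\Gamma(\frac{3-\bar\sigma}2)$ for $r\to0$.
For any two mesons $P$ and $P'$ the divergence thus cancels:
\begin{equation}
\frac{f_P\sqrt{M_P}}{f_{P'}\sqrt{M_{P'}}}
=\lim_{r\to0}\frac{\psi_P(r)}{\psi_{P'}(r)}
=\lim_{\mu\to\infty}\frac{F_P(\mu)}{F_{P'}(\mu)}
=\frac{{\cal A}_P}{{\cal A}_{P'}} .
\label{ratio}
\end{equation}
For (C)--(E), $Z(\infty)$ and $\psi(0)$ are finite. For (A), (B) and (F) they
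are infinite, and we take the first equality in (\ref{ratio}) as the meaning
of the ratio. We can now state (\ref{law}) precisely.

\vspace{0.3cm}
\noindent
{\bf (III)} {\it For every potential of our class and every fixed $m_q$, the
quantity ${\cal A}\,\exp[-\int_1^{m_Q}\gamma(\alpha(k))\,dk/k]$ tends to a
finite positive limit $\Phi(m_q)$ as $m_Q\to\infty$.}

\vspace{0.3cm}
By (\ref{amp}) we must show that $F(1)$ and $\int_0^\infty\Delta\,dx$ converge.
Marking the static problem by the subscript $\infty$, we have
\[
(\psi,(H_\infty-E_\infty)\psi)\le E-E_\infty
\le(\psi_\infty,\tau_{m_Q}\psi_\infty)\longrightarrow0 ,
\]
by the variational principle and dominated convergence. Since $E_\infty$ is
isolated and nondegenerate, $\psi\to\psi_\infty$ in $L^2$. Therefore
$F(1)\to F_\infty(1)>0$, and $s(x;m_Q)\to s(x;\infty)$ for each fixed $x$.

Near the heavy quark scale we use (\ref{m3}). It shows that $s(\ell+y;m_Q)$ is
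nonincreasing in $m_Q$, so it has a limit $s_*(y)$, which is monotone in $y$.
Then $\Delta(\ell+y;m_Q)$ tends to the function $\Delta_*(y)$ that equals
$s_*(y)-\sigma(\alpha_\infty)$ for $y<0$ and $s_*(y)-\bar\sigma$ for $y>0$.
By (II) and Fatou's lemma, $\Delta_*$ is integrable on the whole line. This
forces
\begin{equation}
s_*(-\infty)=\sigma(\alpha_\infty),\qquad s_*(+\infty)=\bar\sigma .
\label{ends}
\end{equation}

Fix $L>0$. The integrals of $\Delta$ over $[0,L]$ and $[\ell-L,\ell+L]$
converge by bounded convergence. The rest of the half line is
$\Sigma_L=[L,\ell-L]\cup[\ell+L,\infty)$. Points outside $\Sigma_{L/2}$ are at
a distance of at least $L/2$ from $\Sigma_L$, so (\ref{local}) gives
\[
\int_{\Sigma_L}|\Delta|\,dx\le C\bigl[n(\Sigma_{L/2})+e^{-L/4}\bigr].
\]
Because $s$ and $a$ are monotone,
\begin{align*}
\limsup_{m_Q\to\infty}\,n(\Sigma_{L/2})\le{}&
\bigl[s(L/2;\infty)-s_*(-L/2)\bigr]+\bigl[s_*(L/2)-\bar\sigma\bigr]\\
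&+\bigl[a(L/2)-\alpha_\infty\bigr].
\end{align*}
Each bracket vanishes as $L\to\infty$, by (\ref{ends}) and the static limit
found in the proof of (II). This proves (III), with
\begin{equation}
\Phi(m_q)=F_\infty(1)\exp\Bigl[\int_0^\infty\Delta(x;\infty)\,dx
+\int_{-\infty}^\infty\Delta_*(y)\,dy\Bigr].
\end{equation}

Let us evaluate the law for the six potentials. Equation (\ref{gamma}) gives
$\sigma(0.52)=0.5366$ and $\sigma(0.26)=0.2001$ for (A), and
$\sigma(0.47)=0.4504$ and $\sigma(0.235)=0.1771$ for (B). At weak coupling
$\gamma=\alpha/\pi+O(\alpha^2)$. The integral in (\ref{law}) therefore
converges for (C)--(E). For (F) only the leading term of (\ref{rich}) makes it
diverge. Up to positive constants and factors $1+o(1)$,
\begin{equation}
f_P\sqrt{M_P}\ \propto\
\begin{cases}
m_Q^{\gamma},\quad\gamma\simeq0.337&\text{for (A)},\\
m_Q^{\gamma},\quad\gamma\simeq0.273&\text{for (B)},\\
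1&\text{for (C), (D), (E)},\\
[\ln(m_Q/\Lambda)]^{8/27}&\text{for (F)}.
\end{cases}
\label{six}
\end{equation}
The insensitivity to the potential seen in Ref.~\cite{hk} thus does not
persist at large mass. For (A) and (B), $\rho$ tends to $(m_b/m_c)^\gamma$
when both masses grow at a fixed ratio, so nonrelativistic scaling is never
recovered. For (F) the law has the same form as in QCD, with $8/27$ in place
of $6/27$. (For the static wave function of (F), (II) gives
$F_\infty\propto(\ln\mu)^{16/27}$. This differs from the exponent
$4/(3\beta_0)=4/27$ quoted in \cite{amund}, which we do not use.)

The divergent factor in (III) does not involve $m_q$, and $M_P/m_Q\to1$.
Hence $f_{B_s}/f_{B_d}$ and $f_{D_s}/f_{D_d}$ have the common limit
$\Phi(m_s)/\Phi(m_d)$, and for every potential of our class
\begin{equation}
\frac{f_{B_s}/f_{B_d}}{f_{D_s}/f_{D_d}}\longrightarrow1
\qquad(m_b,m_c\to\infty).
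\end{equation}

We now keep the masses finite, with $m_b>m_c$ and the same light quark in $B$
and $D$.

\vspace{0.3cm}
\noindent
{\bf (IV)} {\it For every potential of our class we have $\rho>1$, and for
every $\mu>0$}
\begin{equation}
\frac{F_B(\mu)}{F_D(\mu)}\ \le\ \rho\ \le\
\Bigl(\frac{m_c}{m_b}\Bigr)^{\bar\sigma}\,\frac{F_B(\mu m_b/m_c)}{F_D(\mu)} .
\label{encl}
\end{equation}
{\it Both sides converge monotonically to $\rho$ as $\mu\to\infty$. If in
addition $k^{1+\nu}\alpha(k)$ is nonincreasing for some $-1<\nu\le1/9$, and
$m_q\le m_c/3$, then $\rho\le(m_b/m_c)^{3/(10+8\nu)}$.}

\vspace{0.3cm}
The left side of (\ref{encl}) is nondecreasing in $\mu$ by (\ref{m1}), and the
right side is nonincreasing by (\ref{m3}). Both tend to $\rho$, by
(\ref{ratio}) and $s\to\bar\sigma$.

For the other assertions we use the normalization. Let $\psi_1\preceq\psi_2$
be normalized members of ${\cal C}$, and let $R=\lim F_2/F_1=\sup F_2/F_1$ be
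finite. Then $(\psi_2,\phi)\le R\,(\psi_1,\phi)$ for every Gaussian $\phi$,
and hence for every $\phi\in{\cal C}$. Taking $\phi=\psi_2$ gives
\begin{equation}
R\ge1/(\psi_1,\psi_2)\ge1 .
\label{norm}
\end{equation}
Thus $\rho>1$ unless $\psi_B=\psi_D$. In that case $\hat\psi_B$ would be an
eigenfunction of multiplication by $\tau_{m_c}-\tau_{m_b}$, which is
impossible because this function is strictly monotone.

For the upper bound we show that a small dilation outweighs a large increase
of the heavy quark mass. For $\lambda\ge1$, take the ground state for
$m_Q=m_c\lambda^{5+4\nu}$ and dilate it by $\lambda$. Multiplying the
hamiltonian given by (\ref{dil}) by $\lambda^{1+\nu}$, we see that the result
$\psi_\lambda$ is the ground state for
\begin{gather*}
T_\lambda=\lambda^{1+\nu}\bigl(\tau_{m_c\lambda^{4+4\nu}}+\tau_{m_q/\lambda}\bigr),\\
K_\lambda=\lambda^{\nu-1}K,\qquad
\alpha_\lambda(k)=\lambda^{1+\nu}\alpha(\lambda k).
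\end{gather*}
By hypothesis $K_\lambda$ and $\alpha_\lambda$ do not increase with $\lambda$.
Let $v$ and $u$ be the velocities $p/\sqrt{p^2+m^2}$ for the heavy and the
light mass in $T_\lambda$. Then
$\partial_pT_\lambda=\lambda^{1+\nu}(u+v)$, with
$\lambda\partial_\lambda u=u(1-u^2)$ and
$\lambda\partial_\lambda v=-4(1+\nu)v(1-v^2)$. Therefore
\begin{equation}
\partial_\lambda\partial_pT_\lambda=(1+\nu)\lambda^{\nu}
\Bigl[u+\frac{u(1-u^2)}{1+\nu}-(3v-4v^3)\Bigr].
\label{cross}
\end{equation}
For $\nu\le1/9$ the first two terms in the bracket add up to at least
$U=u(19-9u^2)/10$. The function $U$ is concave and equals 1 at $u=2/3$ and at
$u=1$. So for $u\ge2/3$ the bracket is at least
\[
1-3v+4v^3=(1+v)(1-2v)^2\ge0 .
\]
For $u\le2/3$ we have $U\ge3u/2$. The ratio of the light to the heavy mass in
$T_\lambda$ is at most $1/3$, so $v\le u/(3\sqrt{1-u^2})\le u/2$, and the
bracket is again nonnegative.

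It follows that $T_\lambda-T_{\lambda=1}$ is nondecreasing in $p$, and (I)
gives $\psi_\lambda\preceq\psi_D$. Choose $\lambda^{5+4\nu}=m_b/m_c$. The
hypothesis implies $\alpha_\infty=0$, so $\bar\sigma=0$, and (\ref{norm})
reads
\[
1\le\lim_{\mu\to\infty}\frac{F_D(\mu)}{\lambda^{-3/2}F_B(\lambda\mu)}
=\frac{\lambda^{3/2}}{\rho}.
\]
This completes the proof of (IV).

The bound (\ref{bound}) does not depend on the strength of the potential, and
it remains valid if any term $Kr$ with $K\ge0$ is added. It applies to (C),
(D) and (E) with both light quark masses of Ref.~\cite{hk}, $m_d=9.9$ MeV and
$m_s=199$ MeV. Table 1 shows that it lies only about 6--10\% above the
variational estimates.

As an application, let us compare with the $N_f=2+1+1$ lattice averages
$f_{D_s}=249.9(5)$ MeV and $f_{B_s}=230.3(1.3)$ MeV \cite{flag}. With the
measured value $\sqrt{M_{D_s}/M_{B_s}}=0.6056$, and the errors added in
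quadrature, they give
\begin{equation}
\rho_{\rm lattice}=1.522\pm0.009 .
\end{equation}
This exceeds all three bounds in Table 1. Equivalently, with $f_{D_s}$ as
input, these potentials give values of $f_{B_s}$ below 203, 223 and 216 MeV.
The agreement with the lattice data of 1995 reported in \cite{hk} has
therefore been lost for (C)--(E), and solving the wave equation more
accurately cannot restore it. One has to change the hamiltonian, the quark
masses, or the Van Royen--Weisskopf formula. The logarithmic potential, for
example, would need $m_b/m_c>4$.

For (A), (B) and (F) we have not obtained a comparable numerical bound at the
physical masses, and we have not estimated the $o(1)$ term in (\ref{law}).
For these potentials (\ref{encl}) reduces the problem to overlaps with
Gaussians. Such overlaps converge in any approximation scheme that converges
in $L^2$, although $\psi(0)$ does not.

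In summary, the ratios of decay constants in the relativistic quark model are
well defined for the exact ground state, without any smoothing of the
potential. Their dependence on a large heavy quark mass is governed by the
anomalous dimension $\sigma(\alpha)-\sigma(\alpha/2)$, which yields a power, a
logarithm or a constant according to the short range behavior of the
potential. The double ratio tends to 1 in all cases. The enhancement of
$f_B/f_D$ found by Hwang and Kim holds exactly for the whole class of
potentials. For their power law and logarithmic potentials it is at most
1.341, 1.468 and 1.427, less than lattice QCD requires.

\begin{thebibliography}{99}
\bibitem{hybrid} M. B. Voloshin and M. A. Shifman, Sov. J. Nucl. Phys.
{\bf 45}, 292 (1987); H. D. Politzer and M. B. Wise, Phys. Lett. B {\bf 206},
681 (1988).
\bibitem{grin} B. Grinstein, Phys. Rev. Lett. {\bf 71}, 3067 (1993).
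\bibitem{oakes} R. J. Oakes, Phys. Rev. Lett. {\bf 73}, 381 (1994).
\bibitem{flag} Y. Aoki {\it et al.} (Flavour Lattice Averaging Group),
Phys. Rev. D {\bf 113}, 014508 (2026), arXiv:2411.04268.
\bibitem{hk} D. S. Hwang and G.-H. Kim, hep-ph/9507340.
\bibitem{dd} B. Durand and L. Durand, Phys. Rev. D {\bf 28}, 396 (1983);
erratum, {\bf 50}, 6662 (1994).
\bibitem{jks} T. Jakubowski, K. Kaleta and K. Szczypkowski, arXiv:2208.00683.
\bibitem{durand} L. Durand, Phys. Rev. D {\bf 32}, 1257 (1985).
\bibitem{amund} J. F. Amundson, hep-ph/9504425.
\bibitem{vd} S. Veseli and I. Dunietz, Phys. Rev. D {\bf 54}, 6803 (1996).
\bibitem{orsay} V. Mor\'enas, A. Le Yaouanc, L. Oliver, O. P\`ene and
J.-C. Raynal, hep-ph/9710298.
\bibitem{herbst} I. W. Herbst, Commun. Math. Phys. {\bf 53}, 285 (1977).
\bibitem{mix} A. Eskenazis, P. Nayar and T. Tkocz, arXiv:1611.04921;
M. Sellke, arXiv:2402.18737.
\bibitem{miyao} T. Miyao, arXiv:1608.00648.
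\bibitem{ssv} R. L. Schilling, R. Song and Z. Vondra\v cek,
{\it Bernstein Functions} (de Gruyter, Berlin, 2012), Chap.~3.
\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical
Physics}, Vol.~I, revised ed. (Academic Press, New York, 1980), Supplement.
\bibitem{royen} R. Van Royen and V. F. Weisskopf, Nuovo Cimento A {\bf 50},
617 (1967).
\bibitem{bgt} N. H. Bingham, C. M. Goldie and J. L. Teugels,
{\it Regular Variation} (Cambridge University Press, 1987), Sec.~1.7.
\end{thebibliography}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Model&$\nu$&$m_b/m_c$&Gaussian&Hydrogen&$\rho$ below&$f_{B_s}$ below\\ \hline
C&$0.1$&$5.174/1.8$&1.23&1.24&1.341&203 MeV\\
D&$-0.12$&$4.96/1.56$&1.33&1.33&1.468&223 MeV\\
E&$0$&$4.906/1.5$&1.31&1.34&1.427&216 MeV\\ \hline
\end{tabular}
\end{center}
\caption{Upper bounds from (\ref{bound}), rounded upward. The fourth and fifth
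columns are the variational values of $\psi_{B_s}(0)/\psi_{D_s}(0)$ that
follow from Tables 1 and 2 of Ref.~\cite{hk}. The last column uses
$f_{D_s}=249.9$ MeV and the measured meson masses. The lattice values are
$\rho=1.522(9)$ and $f_{B_s}=230.3(1.3)$ MeV.}
\end{table}

\end{document}
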